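\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Construction of Stop-and-Go Waves in the Optimal Velocity Model via a Convolution Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the optimal velocity (OV) model of traffic on a circuit, a stop-and-go wave is a periodic solution of a difference-differential equation for the headway. Ikeda and Miyaji recently constructed such solutions, together with heteroclinic and homoclinic ones, for OV functions close to a step function. We give a short proof of their three theorems. We write the equation in convolution form and apply the Schauder--Tychonoff theorem on a convex set of functions with prescribed signs. In the periodic case this set is invariant because of an elementary concavity property. No linearization, cut-off functions, correctors or modified equation are needed. The proof applies as soon as the transition layers are at distance at least two, and its estimates are uniform in the period, so the homoclinic solutions follow by passing to a limit. We also show that the steepness needed to control the amplitude parameter in the road-length constraint must, in general, grow as the congested part approaches one half of the period.
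\end{abstract}

\section{Introduction}

Dense traffic can break up into alternating congested and free regions even on a road with no bottleneck. A standard microscopic description of this phenomenon is the optimal velocity (OV) model of Bando et al.\ \cite{Bando},
\begin{equation}\label{OV}
 \ddot x_n=a\bigl(V(x_{n+1}-x_n)-\dot x_n\bigr),\qquad n=1,\dots,N,\qquad x_{N+1}=x_1+L.
\end{equation}
Here $x_n(\tau)$ is the position of the $n$th vehicle on a circuit of length $L$, $a>0$ is the sensitivity, and $V$ gives the preferred speed as a function of the headway. If the headways form a traveling wave, $x_{n+1}-x_n=u(c\tau+n-1)$ with $c>0$, then
\begin{equation}\label{equ}
 c^2u''(t)+acu'(t)=a\bigl(V(u(t+1))-V(u(t))\bigr).
\end{equation}
Stop-and-go waves correspond to $N$-periodic solutions with two transition layers. Ikeda and Miyaji \cite{IM} proved that they exist when $V$ is steep. The purpose of this paper is to give a simpler proof of that theorem and of its heteroclinic and homoclinic companions.

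Let $H$ be the indicator function of $[0,\infty)$. The function $V\in C^1(\R)$ depends on a steepness parameter $\beta>0$ and is subject to the following assumption.
\begin{itemize}
 \item[(A)] There are $l,V_0,\alpha,C_0>0$ and $V_1\in\R$, independent of $\beta$, such that
 \[
 |V(x)-V_0H(x-l)-V_1|\le C_0e^{-\alpha\beta|x-l|},\qquad |V'(x)|\le C_0\beta e^{-\alpha\beta|x-l|}.
 \]
\end{itemize}
This is the assumption of \cite{IM} without its condition on $V''$. It holds for the usual choice $V(x)=\frac{V_0}{2}(\tanh(\beta(x-l))+M)$.

For the step function $V=V_0H(\cdot-l)+V_1$ the transition layers are explicit. For $\ka>0$ put
\begin{equation}\label{Q}
 Q_\ka(t)=\begin{cases}
 0,& t\le-1,\\
 \ka(t+1)-1+e^{-\ka(t+1)},& -1\le t\le0,\\
 \ka-(1-e^{-\ka})e^{-\ka t},& t\ge0.
 \end{cases}
\end{equation}
Given $0<\eta<V_0/a$, let $\ka_0=-\log(1-a\eta/V_0)$. The speed and the increasing and decreasing layers of \cite{IM} are
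\[
 c_0=\frac a{\ka_0},\qquad u_i(t;\eta)=l+\frac{V_0}{a}\bigl(Q_{\ka_0}(t)-Q_{\ka_0}(0)\bigr),\qquad u_d(t;\eta)=2l-u_i(t;\eta).
\]
The first result says that these layers persist. It is \cite[Theorem~1]{IM}, with the error $\beta^{-1/2}$ improved to $\beta^{-1}$.

\begin{theorem}\label{thm1}
Let $0<\eta<V_0/a$. There are $\beta_0,C>0$ such that, for $\beta\ge\beta_0$, equation \eqref{equ} has a solution $(u,c)$ with
\[
 u(-\infty)<l,\qquad u(0)=l,\qquad u(\infty)=l+\eta,\qquad |c-c_0|+\sup_{t\in\R}|u(t)-u_i(t;\eta)|\le C/\beta.
\]
There is also a solution with $u(-\infty)>l$, $u(0)=l$ and $u(\infty)=l-\eta$ that satisfies the same estimate with $u_d$ in place of $u_i$.
\end{theorem}

The two layers join the same pair of states exactly when $\ka_0$ is the positive root $\ka_*=1.5936\ldots$ of
\[
 \ka=2(1-e^{-\ka}).
\]
The corresponding amplitude and speed are $\eta_*=V_0\ka_*/(2a)$ and $c_*=a/\ka_*$. In the next two theorems, $\beta_0$ and $C$ depend only on $a$ and the constants in (A).

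\begin{theorem}\label{thm2}
Let $\beta\ge\beta_0$ and $t_*\ge2$, and put $\mu=\beta^{-1}+e^{-t_*/2}$. Then \eqref{equ} has a solution $(u,c)$ with $u(-\infty)=u(\infty)$, $u(0)=u(t_*)=l$, $|c-c_*|\le C\mu$ and
\[
 |u(t)-u_i(t;\eta_*)|\le C\mu\quad(t\le t_*-1),\qquad |u(t)-u_d(t-t_*;\eta_*)|\le C\mu\quad(t\ge t_*/2).
\]
The same holds with $u_i$ and $u_d$ interchanged.
\end{theorem}

Theorem~2 of \cite{IM} asks for errors $C\ep$ on the two sides of $t_*-2R$, where $R$ is large. It follows, with $\eta=\eta_*$, once $t_*\ge4R$ and $\mu\le\ep$.

For $N$-periodic solutions, the length of the circuit is tied in \cite{IM} to an amplitude parameter $\eta$ by the constraint
\begin{equation}\label{constraint}
 \frac1N\int_0^Nu(t)\,dt=(l+\eta)\frac{t_*}{N}+(l-\eta)\Bigl(1-\frac{t_*}N\Bigr)=l+\eta\theta,\qquad \theta\equiv\frac{2t_*}{N}-1.
\end{equation}
The main result is the following.

\begin{theorem}\label{thm3}
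Let $\beta\ge\beta_0$ and $d\equiv\min\{t_*,N-t_*\}\ge2$, and put $\mu=\beta^{-1}+e^{-d/2}$. Then \eqref{equ} has an $N$-periodic solution $(u,c)$ with $u(0)=u(t_*)=l$, $a/2\le c\le a$, and the following properties.
\begin{itemize}
 \item[(i)] We have $u>l$ on $(0,t_*)$, $u<l$ on $(t_*,N)$, and $|u(t)-l|\ge\frac{V_0}{20a}\min\{1,t,|t-t_*|,N-t\}$ on $[0,N]$.
 \item[(ii)] We have $|c-c_*|\le C\mu$ and
 \[
 \begin{aligned}
 |u(t)-u_i(t;\eta_*)|&\le C\mu&&\text{for }-(N-t_*)/2\le t\le t_*-1,\\
 |u(t)-u_d(t-t_*;\eta_*)|&\le C\mu&&\text{for }t_*/2\le t\le N-1.
 \end{aligned}
 \]
 \item[(iii)] If $t_*\ne N/2$, then \eqref{constraint} holds for a unique $\eta$, and
 $|\eta-\eta_*|\le C\bigl(e^{-d/2}+(\beta|\theta|)^{-1}\bigr)$.
\end{itemize}
\end{theorem}

In the formulation of \cite[Theorem~3]{IM}, this reads as follows.

\begin{corollary}\label{cor}
Let $0<t_1<t_2<1$, $\ep>0$ and $R\ge1$. There are $N_0=N_0(\ep,R,t_1,t_2)$ and $b=b(\ep)$ with the following property. If $N\ge N_0$, $Nt_1\le t_*\le Nt_2$, $t_*\ne N/2$ and $\beta\ge b/|\theta|$, then \eqref{equ} has an $N$-periodic solution $(u,c)$ that satisfies $u(0)=u(t_*)=l$ and \eqref{constraint} for some $\eta>0$, with $|c-c_*|\le\ep$, $|\eta-\eta_*|\le\ep$ and
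\[
 \begin{aligned}
 |u(t)-u_i(t;\eta)|&\le\ep&&\text{for }-2R\le t\le t_*-2R,\\
 |u(t)-u_d(t-t_*;\eta)|&\le\ep&&\text{for }t_*-2R\le t\le N-2R.
 \end{aligned}
\]
\end{corollary}

\begin{remark}\label{rem}
Every $t_*\neq N/2$ allowed in \cite{IM} is covered, and $N_0$ is independent of $\beta$. The lower bound on $\beta$ involves $N$ and $t_*$ only through the ratio $t_*/N$. The statement in \cite{IM} takes $\beta$ sufficiently large without specifying a dependence on this ratio, and its proof inverts a matrix whose determinant has the factor $\theta$. Such a dependence is unavoidable: Proposition~\ref{prop} shows that the corollary is false if the bound on $\beta$ is required to be uniform as $t_*/N\to1/2$.
\end{remark}

Analytical work on traffic waves includes exact solutions of a related first-order delay model \cite{Whitham}, the bifurcation analysis of \eqref{OV} near uniform flow \cite{GSW}, and traveling waves in continuum OV models \cite{IKO}. For the step function, the layers and the constant $\ka_*$ are due to Sugiyama and Yamada \cite{SY}. Nakanishi et al.\ \cite{NIIB} treated piecewise linear $V$ by means of an equation for the vehicle position, which is an integrated form of \eqref{equ}.

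The closest work is \cite{IM}. There the layers are glued with cut-off functions, inner and outer correctors are added, and the remainder is found by a contraction in weighted spaces under matching conditions. The periodic case also requires a nonlocal modification of \eqref{equ}. We keep two ideas from that paper: the crossing points $0$ and $t_*$ are fixed while $c$ is unknown, and $V(u)$ is close to a step function outside short intervals around these points.

Our convolution form of \eqref{equ} resembles Amari's neural field equation \cite{Amari}. For that equation, Kishimoto and Amari \cite{KA} used Schauder's theorem to pass from a step nonlinearity to a sigmoid one. Oleynik et al.\ \cite{OPKS} did so using transversal crossings of the threshold and the implicit function theorem. Our general strategy is of the same kind. Their results concern localized solutions for a fixed even kernel and are not used here. Our kernel is not even, and it contains the unknown speed.

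Section~\ref{sec2} sets up the convolution equation and proves Theorem~\ref{thm1}. Section~\ref{sec3} deduces Theorem~\ref{thm2} from Theorem~\ref{thm3}. Section~\ref{sec4} proves Theorem~\ref{thm3}, and of the earlier results it uses only Lemmas~\ref{lemK}--\ref{lemfix}.

Finally, all existence proofs include the limiting case $\beta=\infty$. By this we mean that $V=V_0H(\cdot-l)+V_1$ and $1/\beta=0$, and that a solution is a $C^1$ function with Lipschitz derivative satisfying \eqref{equ} almost everywhere. Theorem~\ref{thm2} and Corollary~\ref{cor} then give Theorems~4 and~5 of \cite{IM}.

\section{Heteroclinic solution}\label{sec2}

We begin with the tools common to all three theorems. Put
\[
 u=l+\frac{V_0}{a}w,\qquad \ka=\frac ac,\qquad f(x)=\frac{V(l+V_0x/a)-V_1}{V_0}.
\]
Then \eqref{equ} becomes
\begin{equation}\label{eqw}
 w''(t)+\ka w'(t)=\ka^2\bigl(f(w(t+1))-f(w(t))\bigr).
\end{equation}
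By (A), there are $C_1,\alpha_1>0$ independent of $\beta$ such that
\begin{equation}\label{f}
 |f(x)-H(x)|\le C_1e^{-\alpha_1\beta|x|},\qquad |f'(x)|\le C_1\beta e^{-\alpha_1\beta|x|}\qquad(x\ne0).
\end{equation}
For $\beta=\infty$ both right-hand sides are read as $0$. In particular, $f$ is bounded uniformly in $\beta$. Replacing $w$ by $-w$ and $f(x)$ by $1-f(-x)$ preserves \eqref{eqw} and \eqref{f}, and interchanges $u_i$ and $u_d$. Hence only the first assertions of Theorems~\ref{thm1} and~\ref{thm2} need proof.

For $g\in L^\infty(\R)$ define
\begin{equation}\label{K}
 K_\ka g(t)=\ka\int_t^{t+1}v(s)\,ds,\qquad v(t)=\ka\int_{-\infty}^te^{-\ka(t-s)}g(s)\,ds.
\end{equation}
Here $v$ is the unique bounded solution of $v'=\ka(g-v)$. By Fubini's theorem, with $t_+=\max\{t,0\}$,
\[
 K_\ka g=k_\ka*g,\qquad k_\ka(t)=\ka\bigl(e^{-\ka t_+}-e^{-\ka(t+1)_+}\bigr)=Q_\ka'(t).
\]
The kernel vanishes for $t\le-1$, is positive for $t>-1$, and has integral $\ka$. Moreover, $K_\ka H=Q_\ka$. By \eqref{Q}, $Q_\ka(t)$ is locally Lipschitz in $\ka>0$, uniformly in $t\in\R$.

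\begin{lemma}\label{lemK}
For $g\in L^\infty(\R)$,
\[
 \|K_\ka g\|_\infty+\|(K_\ka g)'\|_\infty\le3\ka(1+\ka)[g],\qquad\text{where }[g]\equiv\sup_t\int_t^{t+1}|g(s)|\,ds.
\]
A bounded continuous function $w$ solves \eqref{eqw} if and only if, for some constant $m$,
\begin{equation}\label{conv}
 w=m+K_\ka f(w).
\end{equation}
\end{lemma}

\begin{proof}
Splitting the integral for $v$ into unit intervals gives $|v|\le\ka[g]/(1-e^{-\ka})\le(1+\ka)[g]$. The function $W=K_\ka g$ satisfies $W'(t)=\ka(v(t+1)-v(t))$, and the estimate follows. Differentiating again gives $W''+\ka W'=\ka^2(g(\cdot+1)-g)$ almost everywhere, and classically if $g$ is continuous. Take $g=f(w)$. Then \eqref{eqw} says that $y=w-W$ solves $y''+\ka y'=0$, and the bounded solutions of this equation are the constants.
\end{proof}

Next we prescribe the sign of $w$. Let $Z\subset\R$ be a nonempty set whose points are at distance at least $2$ from each other. Let $\chi:\R\to\{0,1\}$ be a right-continuous function that jumps exactly on $Z$. For $\delta>0$ put
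\[
 \rho(t)=\min\{1,\operatorname{dist}(t,Z)\},\qquad D(\chi,\delta)=\{w\in C(\R)\mid(2\chi-1)w\ge\delta\rho\}.
\]
We give $C(\R)$ the topology of locally uniform convergence. The set $D(\chi,\delta)$ is closed and convex, and it contains $\delta(2\chi-1)\rho$. The following lemma says that $K_\ka f(w)$ is almost independent of $w$ on this set.

\begin{lemma}\label{lemE}
Let $J\subset(0,\infty)$ be a compact interval. For $(w,\ka)\in D(\chi,\delta)\times J$,
\begin{equation}\label{E}
 K_\ka f(w)=K_\ka\chi+E,\qquad\|E\|_\infty+\|E'\|_\infty\le C/\beta,
\end{equation}
where $C$ depends only on $\delta$, $J$, $C_1$ and $\alpha_1$. The map $(w,\ka)\mapsto K_\ka f(w)$ is continuous from $D(\chi,\delta)\times J$ to $C(\R)$, and its values are uniformly bounded and uniformly Lipschitz.
\end{lemma}

\begin{proof}
Outside $Z$ we have $H(w)=\chi$, and so $|f(w)-\chi|\le C_1e^{-\lambda\rho}$ with $\lambda=\alpha_1\beta\delta$. At most two points of $Z$ lie within distance $1$ of a given unit interval. Hence
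\[
 [f(w)-\chi]\le C_1\Bigl(e^{-\lambda}+2\int_\R e^{-\lambda|s|}\,ds\Bigr)\le\frac{5C_1}{\lambda},
\]
and Lemma~\ref{lemK} gives \eqref{E}. Since $f$ is bounded, the same lemma gives the uniform bounds.

If $(w_n,\ka_n)\to(w,\ka)$, then $f(w_n)\to f(w)$ boundedly outside $Z$. By dominated convergence, $K_{\ka_n}f(w_n)\to K_\ka f(w)$ pointwise. The Lipschitz bound makes the convergence locally uniform.
\end{proof}

The Schauder--Tychonoff theorem \cite[Theorem~5.28]{Rudin} states that a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point. We use it in the following form.

\begin{lemma}\label{lemfix}
Let $D\subset C(\R)$ be nonempty, closed and convex, and let $J$ be a compact interval. Let $T:(w,\ka)\mapsto(\bar w,\bar\ka)$ be a continuous self-map of $D\times J$. If the functions $\bar w$ are uniformly bounded and uniformly Lipschitz, then $T$ has a fixed point.
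\end{lemma}

\begin{proof}
The elements of $D$ that obey these two uniform bounds form a convex set $D'$, which is compact by the Arzel\`a--Ascoli theorem. Since $D'\times J$ contains the range of $T$, the Schauder--Tychonoff theorem applies to it.
\end{proof}

On the whole line we also need the behavior at infinity.

\begin{lemma}\label{lemlim}
Let $w$ solve \eqref{conv}, and let $I$ be a closed half-line on which $\ka|f'|\le1/2$. If $w(t)\in I$ for all large $t$, then $w(\infty)$ exists and is the only root of $x=m+\ka f(x)$ in $I$. The same holds at $-\infty$.
\end{lemma}

\begin{proof}
The function $w$ is bounded. Let $p\le q$ be its lower and upper limits at the end in question. Fatou's lemma, applied to $w(t)=m+\int k_\ka(s)f(w(t-s))\,ds$, gives
\[
 m+\ka\min_{[p,q]}f\le p\le q\le m+\ka\max_{[p,q]}f.
\]
Hence $q-p\le(q-p)/2$, so $p=q=m+\ka f(p)$. The root is unique because $x-\ka f(x)$ is strictly increasing on $I$.
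\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $Z=\{0\}$, $\chi=H$, $J=[\ka_0/2,2\ka_0]$ and $X=a\eta/V_0=1-e^{-\ka_0}$. Choose $0<\delta\le X$ such that $k_\ka\ge4\delta$ on $[-1/2,1/2]$ for all $\ka\in J$. Then $Q_\ka-Q_\ka(0)\in D(H,2\delta)$. For $(w,\ka)\in D(H,\delta)\times J$ write $W=K_\ka f(w)=Q_\ka+E$, and define $(\bar w,\bar\ka)$ by
\[
 \bar w=W-W(0),\qquad e^{-\bar\ka}=e^{-\ka}+\ka f(X)-W(0)-X.
\]
Since $Q_\ka(0)=\ka-1+e^{-\ka}$, \eqref{f} and \eqref{E} give
\begin{equation}\label{hetest}
 \begin{aligned}
 |\bar w-(Q_\ka-Q_\ka(0))|&=|E-E(0)|\le C\rho/\beta,\\
 |e^{-\bar\ka}-e^{-\ka_0}|&=|\ka(f(X)-1)-E(0)|\le C/\beta.
 \end{aligned}
\end{equation}
So for large $\beta$ the pair $(\bar w,\bar\ka)$ is well defined and lies in $D(H,\delta)\times J$. Lemmas~\ref{lemE} and~\ref{lemfix} provide a fixed point $(w,\ka)$. It satisfies \eqref{conv} with $m=-W(0)$, as well as $w(0)=0$ and $X=m+\ka f(X)$.

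For large $\beta$ we have $\ka|f'(x)|\le1/2$ whenever $|x|\ge\delta$. Lemma~\ref{lemlim} then shows that $w(\infty)=X$, and that $w(-\infty)$ exists and is at most $-\delta$. Finally, \eqref{hetest} gives $|\ka-\ka_0|\le C/\beta$ and hence $|w-(Q_{\ka_0}-Q_{\ka_0}(0))|\le C/\beta$.
\end{proof}

\section{Homoclinic solution}\label{sec3}

The constants in Theorem~\ref{thm3} do not depend on $N$, so we can let the period tend to infinity.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Fix $\beta$ and $t_*$. For integers $N\ge2t_*$, so that $d=t_*$, let $(w_N,\ka_N)$ be the rescaled solution from Theorem~\ref{thm3}. Then $\ka_N\in[1,2]$ and $w_N(0)=0$. By Lemma~\ref{lemK},
\[
 w_N=K_{\ka_N}f(w_N)-\bigl(K_{\ka_N}f(w_N)\bigr)(0),
\]
and the $w_N$ are uniformly bounded and uniformly Lipschitz. A subsequence of $(w_N,\ka_N)$ therefore converges in $C(\R)\times[1,2]$ to some $(w,\ka)$.

By (i), $w\in D(\chi,1/20)$, where $\chi$ is the indicator function of $[0,t_*)$. Thus $f(w_N)\to f(w)$ outside $\{0,t_*\}$, and $w$ satisfies \eqref{conv} by dominated convergence. The equalities $w_N(0)=w_N(t_*)=0$ and the estimates (ii) pass to the limit.

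Enlarge $\beta_0$ so that $|f'|\le1/4$ on $I=(-\infty,-1/20]$. Since $w(t)\in I$ outside $[-1,t_*+1]$, Lemma~\ref{lemlim} shows that $w(-\infty)$ and $w(\infty)$ exist and are the same root of $x=m+\ka f(x)$.
\end{proof}

\section{Periodic solution}\label{sec4}

Put $s_*=N-t_*$, so that $d=\min\{t_*,s_*\}\ge2$. In this section $\ka\in J=[1,2]$, $Z=\{0,t_*\}+N\Z$, and $\chi$ is the indicator function of $[0,t_*)+N\Z$. Constants $C$ are independent of $\beta$, $t_*$ and $N$. For an $N$-periodic function $h$, let $\Lambda h$ be its piecewise linear interpolant with nodes $Z$. It is $N$-periodic, and it is constant if $h(0)=h(t_*)$.

We first compute $P=K_\ka\chi$. Since $K_\ka1=\ka$, there is a symmetry:
\begin{equation}\label{sym}
 \text{interchanging $t_*$ and $s_*$ replaces $P$ by $\ka-P(t_*+\cdot)$.}
\end{equation}
Define
\[
 A=\frac{1-e^{-\ka s_*}}{1-e^{-\ka N}},\qquad B=\frac{1-e^{-\ka t_*}}{1-e^{-\ka N}},\qquad\text{so that}\quad 1-e^{-d}\le A,B\le1.
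\]

\begin{lemma}\label{lemP}
We have $P(0)=\ka-A(1-e^{-\ka})$, $P(t_*)=B(1-e^{-\ka})$ and $P-\Lambda P\in D(\chi,1/10)$.
\end{lemma}

\begin{proof}
The bounded solution of $v'=\ka(\chi-v)$ is the periodic function given by
\[
 v(t)=1-Ae^{-\ka t}\quad(0\le t\le t_*),\qquad v(t)=Be^{-\ka(t-t_*)}\quad(t_*\le t\le N),
\]
since the values of $A$ and $B$ make it continuous. The formulas for $P(0)$ and $P(t_*)$ follow from \eqref{K}. Moreover,
\[
 -P''(t)=\ka\bigl(v'(t)-v'(t+1)\bigr)=\begin{cases}
 \ka^2A(1-e^{-\ka})e^{-\ka t},&0<t<t_*-1,\\
 \ka^2\bigl(Ae^{-\ka t}+Be^{-\ka(t+1-t_*)}\bigr),&t_*-1<t<t_*.
 \end{cases}
\]
Thus $P$ is concave on $[0,t_*]$. On $(0,1)\cup(t_*-1,t_*)$, using $\ka^2e^{-\ka}\ge e^{-1}$ for $\ka\in J$, we even have
\[
 -P''\ge\ka^2e^{-\ka}(1-e^{-\ka})\min\{A,B\}\ge e^{-1}(1-e^{-1})(1-e^{-2})>\tfrac15.
\]
The function $h=\rho-\rho^2/2$ is $C^1$ on $[0,t_*]$, with $h''=-1$ on these two intervals and $h''=0$ between them. So $P-\Lambda P-h/5$ is concave on $[0,t_*]$ and vanishes at both ends. Hence $P-\Lambda P\ge h/5\ge\rho/10$ there. By \eqref{sym}, $P-\Lambda P\le-\rho/10$ on $[t_*,N]$.
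\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
\emph{Existence and (i).} Let $D$ be the set of $N$-periodic functions in $D(\chi,1/20)$. For $(w,\ka)\in D\times J$ write $W=K_\ka f(w)=P+E$, and define
\begin{equation}\label{T}
 \bar w=W-\Lambda W,\qquad\bar\ka=\ka+W(t_*)-W(0).
\end{equation}
The function $E-\Lambda E$ vanishes on $Z$, is bounded by $2\|E\|_\infty$, and has Lipschitz constant at most $2\|E'\|_\infty$. So $|E-\Lambda E|\le C\rho/\beta$ by \eqref{E}, and Lemma~\ref{lemP} gives $\bar w\in D$ for large $\beta$. The same lemma gives
\begin{equation}\label{kbar}
 \bar\ka=(A+B)(1-e^{-\ka})+E(t_*)-E(0).
\end{equation}
The first term lies between $2(1-e^{-2})(1-e^{-1})>1.09$ and $2(1-e^{-2})<1.73$. Hence $\bar\ka\in J$ for large $\beta$. Neither requirement on $\beta$ involves $t_*$ or $N$.

By Lemmas~\ref{lemE} and~\ref{lemfix}, the map \eqref{T} has a fixed point $(w,\ka)$. The equation $\bar\ka=\ka$ says that $W(t_*)=W(0)$, so $\Lambda W$ is constant and
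\begin{equation}\label{fixed}
 w=W-W(0)=W-W(t_*).
\end{equation}
Thus $w$ solves \eqref{conv}, and therefore \eqref{eqw}. Property (i) is the statement that $w\in D$.

\emph{Proof of (ii).} By \eqref{kbar}, $|\ka-2(1-e^{-\ka})|\le2e^{-d}+C/\beta$. The function $\ka-2(1-e^{-\ka})$ vanishes at $\ka_*$ and has derivative at least $1-2/e>0$ on $J$. Hence $|\ka-\ka_*|\le C\mu$.

Next, $\chi=H$ on $(-s_*,t_*)$ and $k_\ka=0$ on $(-\infty,-1]$. So for $-s_*/2\le t\le t_*-1$,
\[
 |P(t)-Q_\ka(t)|=|k_\ka*(\chi-H)(t)|\le\int_{s_*/2}^\infty k_\ka(s)\,ds\le e^{-d/2}.
\]
With \eqref{E} and the first equality in \eqref{fixed}, this gives $|w-(Q_{\ka_*}-Q_{\ka_*}(0))|\le C\mu$ on that interval, which is the estimate involving $u_i$. The estimate involving $u_d$ follows in the same way from \eqref{sym} and the second equality in \eqref{fixed}.

\emph{Proof of (iii).} Let $\langle\cdot\rangle$ denote the mean over a period. The constraint \eqref{constraint} is equivalent to $a\eta/V_0=\langle w\rangle/\theta$, which determines $\eta$. By \eqref{fixed}, $\langle w\rangle=\langle W\rangle-(W(0)+W(t_*))/2$. Since $\langle P\rangle=\ka t_*/N$, Lemma~\ref{lemP} gives
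\begin{equation}\label{eta}
 \frac{a\eta}{V_0}=\frac\ka2+\frac{(1-e^{-\ka})(A-B)}{2\theta}+\frac r\theta,\qquad r\equiv\langle E\rangle-\frac{E(0)+E(t_*)}2.
\end{equation}
Put $y=|t_*-s_*|$, so that $|\theta|=y/(2d+y)$. Then
\begin{equation}\label{AB}
 \frac{|A-B|}{|\theta|}=\frac{e^{-\ka d}(1-e^{-\ka y})}{1-e^{-\ka N}}\Bigl(\frac{2d}y+1\Bigr)\le2(4d+1)e^{-d}\le Ce^{-d/2}.
\end{equation}
Since $|r|\le C/\beta$, $|\ka-\ka_*|\le C\mu$, $|\theta|<1$ and $\ka_*/2=a\eta_*/V_0$, this proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We have $d\ge N\min\{t_1,1-t_2\}$. Once $d\ge4R$, the intervals in the corollary are contained in those of (ii). The errors in (ii) and (iii) are at most $C(e^{-d/2}+1/b)$, which is as small as we wish for large $N_0$ and $b$. In particular, $0<\eta<V_0/a$. Near $\eta_*$ the layers $u_i$ and $u_d$ are Lipschitz in $\eta$, uniformly in $t$, so we may replace $\eta_*$ by $\eta$ in (ii).
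\end{proof}

For integer $N$ the vehicle trajectories can be read off directly. Let $m$ be as in \eqref{conv}, and let $v$ be as in \eqref{K} with $g=f(w)$. Then
\[
 x_n(\tau)=V_1\tau+n\Bigl(l+\frac{V_0m}a\Bigr)+\frac{V_0}c\int_0^{c\tau+n-1}v(s)\,ds
\]
has headways $u(c\tau+n-1)$. Since $cv'=a(f(w)-v)$, it solves \eqref{OV} with $L=\int_0^Nu\,dt$.

The existence proofs are now complete. It remains to justify the last sentence of Remark~\ref{rem}. Let $F$ be a smooth nondecreasing function with $F=0$ on $(-\infty,1]$ and $F=1$ on $[2,\infty)$. The OV function corresponding to $f(x)=F(\beta x)$ satisfies (A). It also satisfies the additional bound $|V''(x)|\le C_0\beta^2e^{-\alpha\beta|x-l|}$ assumed in \cite{IM}.

\begin{proposition}\label{prop}
For this OV function, fix $R\ge1$, a sufficiently small $\ep>0$ and a sufficiently large finite $\beta$. Let $t_*=(N+1)/2$. For all large $N$, no solution of \eqref{equ} satisfies the conclusion of Corollary~\ref{cor}.
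\end{proposition}

\begin{proof}
Suppose that such solutions exist for arbitrarily large $N$. As $\ep$ is small, $\ka\in J$. By Lemma~\ref{lemK}, \eqref{fixed} holds with $W=K_\ka f(w)$. So \eqref{eta} holds with $E=K_\ka g$, where $g=f(w)-\chi$. Lemma~\ref{lemK} and \eqref{eqw} also bound $|w'|$ and $|w''|$ by an absolute constant $M$.

On $[-2R,t_*-2R]$ the difference $w-(Q_{\ka_*}-Q_{\ka_*}(0))$ is $O(\ep)$ and has bounded second derivative. By Taylor's formula, its first derivative is $O(\sqrt\ep)$ on $[-1/2,1/2]$. Hence $w'$ is bounded below by a positive constant on $[-1/2,1/2]$, and so is $(2\chi-1)w$ on the rest of $[-2R,t_*-2R]$. The same reasoning applies to the layer at $t_*$. Thus $w\in D(\chi,\delta)$ for some $\delta>0$ independent of $N$ and $\beta$.

Let $\beta\ge\max\{2/\delta,2/M\}$. By the choice of $F$, we have $-1\le g\le0$, $g=0$ where $\rho=1$, and $g=-1$ on $(0,1/(M\beta))$. Therefore
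\[
 \langle E\rangle=\ka\langle g\rangle\ge-\frac8N,\qquad E(t_*)\le0,\qquad E(0)\le-\int_0^{1/(M\beta)}k_\ka(-s)\,ds\le-\frac\gamma\beta
\]
with an absolute constant $\gamma>0$. Since $\theta=1/N$, we obtain $r/\theta\ge\gamma N/(2\beta)-8$. By \eqref{eta} and \eqref{AB}, $\eta\to\infty$ as $N\to\infty$. This contradicts $|\eta-\eta_*|\le\ep$.
\end{proof}

\section{Discussion}

The periodic wave is a fixed point of the explicit map \eqref{T}. Two facts make this map preserve a convex set. The convolution turns the $O(1/\beta)$ local $L^1$ error of $f(w)$ into an $O(1/\beta)$ error in $C^1$. The response $P$ to a square wave is concave on the free part of the period and convex on the congested part. The parameter $\eta$ plays no role in the construction and is computed afterwards from the mean of $u$. This is why the equation needs no modification, and why the wave also exists when $t_*=N/2$.

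The proof of Theorem~\ref{thm3} uses only the continuity of $V$ and the first inequality in (A). The bound on $V'$ serves only to identify the limits at infinity in Theorems~\ref{thm1} and~\ref{thm2}. Unlike a contraction argument, our proof gives neither local uniqueness nor a convergent iteration. These are not part of the theorems stated in \cite{IM}. The stability of the waves as solutions of \eqref{OV} is not addressed here.

\end{document}
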